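\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Neg}{Neg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Negative eigenvalues of two-dimensional Schr\"odinger operators by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the Grigor'yan--Nadirashvili bound for the
number of negative eigenvalues of $-\Delta-V$ in $\R^2$. Both sums in this
bound arise from counting rectangles in one dyadic subdivision of a strip.
\end{abstract}

\tableofcontents

\section{Introduction}

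\subsection{Main statement}

Let $V$ be a \emph{potential} in $\R^2$, that is, a non-negative function of
class $L^1_{loc}$. The Schr\"odinger operator $H_V=-\Delta-V$ corresponds to
the quadratic form
\[
\mathcal E_V(u)=\int_{\R^2}|\nabla u|^2dx-\int_{\R^2}Vu^2dx ,
\]
which we consider on the space $\mathcal F_V$ of all $u\in L^2_{loc}(\R^2)$ for
which both integrals are finite. As in \cite{GN}, let $\Neg(V,\R^2)$ be the
supremum of the dimensions of the subspaces of $\mathcal F_V$ on which
$\mathcal E_V\le0$. Whenever $H_V$ is defined as a form sum, it has at most
$\Neg(V,\R^2)$ non-positive eigenvalues, counted with multiplicity.

In $\R^d$ with $d\ge3$, the Cwikel--Lieb--Rozenblum inequality bounds the
number of negative eigenvalues by $C_d\int V^{d/2}dx$. This fails in the plane,
where two kinds of quantities take the place of the integral. Consider the
intervals
\begin{equation}\label{In}
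I_0=(-1,1),\qquad I_n=(2^{n-1},2^n),\quad I_{-n}=-I_n\quad(n\ge1),
\end{equation}
and, for $n\in\Z$, the annuli
\[
U_n=\{x\in\R^2:\ln|x|\in I_n\},\qquad W_n=\{x\in\R^2:n<\ln|x|<n+1\}.
\]
For a fixed $p>1$, put
\[
A_n=\int_{U_n}V(x)\bigl(1+\bigl|\ln|x|\bigr|\bigr)dx,\qquad
B_n=\Bigl(\int_{W_n}V^p(x)|x|^{2(p-1)}dx\Bigr)^{1/p}.
\]
Our purpose is to give a simple proof of the main theorem of \cite{GN}.

\begin{theorem}[Grigor'yan and Nadirashvili]\label{Tmain}
For every $p>1$ there are constants $C,c>0$ such that, for all potentials $V$
in $\R^2$,
\begin{equation}\label{main}
\Neg(V,\R^2)\le1+C\sum_{\{n\in\Z:A_n>c\}}\sqrt{A_n}
+C\sum_{\{n\in\Z:B_n>c\}}B_n .
\end{equation}
\end{theorem}

\subsection{Discussion and historical remarks}

Estimates in terms of these two kinds of quantities go back to Solomyak
\cite{Sol}; see also Birman and Laptev \cite{BL}. The original proof of
\eqref{main} in \cite{GN} transfers the problem to a strip. It uses a Green
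function estimate, norm bounds for integral operators, extension lemmas, the
Sobolev inequality, a tiling of a square, and several partitions of the strip.

The shortest earlier route known to us is that of Shargorodsky
\cite[Sections 5 and 6]{Sh}. He splits a test function into its radial and
non-radial parts and treats the resulting two eigenvalue problems separately.
The radial problem is localized to the intervals $I_n$ by Hardy's inequality
and Neumann bracketing. A one-dimensional approximation lemma then gives the
terms $\sqrt{A_n}$, and a one-dimensional Sobolev inequality removes the small
ones. The non-radial problem is localized to the annuli $W_n$, where the
eigenvalue estimate of \cite{Sol} for bounded domains is applied. That estimate
rests in turn on a critical Sobolev embedding and a covering lemma. For $L^p$
norms one can use instead the older theorem of Birman and Solomyak \cite{BS},
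which rests on a Sobolev embedding and a partition theorem. Recently, Liu and
Zhang \cite{LZ} proved the local estimate, on a torus, by Fourier series and
singular value estimates, without embeddings or coverings; this does not affect
the other steps. We note that the result of \cite{Sh} is stronger than
\eqref{main} in that $B_n$ is replaced by an $L\log L$ norm. That refinement is
not considered here.

The proof below contains no auxiliary eigenvalue problem. It needs no
bracketing, no Sobolev or Poincar\'e inequality, no covering lemma and no
operator theory. We bisect the strip repeatedly, in a way that does not depend
on $V$, and give each rectangle a weight. For each rectangle of large weight we
impose one linear condition: \emph{the test function has equal means on the two
halves}. One count of these rectangles gives both sums in \eqref{main} with
their thresholds, and one application of the Cauchy--Schwarz inequality
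disposes of all other rectangles. Besides calculus, we use only the
inequalities of H\"older and Minkowski, the Lebesgue differentiation theorem,
and Hardy's inequality on the line, whose one-line proof is included.

The ingredients have the following origins. The passage to a strip is taken
from \cite{GN}, where the two expressions in our weight \eqref{w} also occur,
in conditions for a domain to carry only one non-positive eigenvalue. Our use
of Hardy's inequality follows \cite{Sol}, \cite{BL}, \cite{Sh}.
Lemma~\ref{Lheavy} is a variant of the count of dyadic cubes in \cite{BS},
carried out by generations as is usual in adaptive approximation (cf.\
\cite{DeV}). Dyadic and wavelet methods were applied to Schr\"odinger operators
by Fefferman and Phong \cite{Fef}, Kerman and Sawyer \cite{KS}, and Rochberg
\cite{Roch}. The gradient bound for Haar coefficients and the telescoping of
means are standard (cf.\ \cite{CDPX} and \cite{HK}), and the Cauchy--Schwarz
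step is a form of Schur's test. Our contribution is the observation that a
single Haar expansion, with a single threshold, treats the one-dimensional and
the two-dimensional scales of the strip together.

\subsection{Outline of the paper}

In Section~\ref{SecRect} we introduce the rectangles and their weights, count
the heavy rectangles, and sum over the light ones. In Section~\ref{SecStrip} we
prove an analogue of \eqref{main} for the strip (Theorem~\ref{Tstrip}). In
Section~\ref{SecPlane} a change of variables yields Theorem~\ref{Tmain}.

\section{Dyadic rectangles in a strip}\label{SecRect}

\subsection{Bisection and weights}

Consider the strip $S=\R\times(0,1)$, with points $y=(t,s)$, and its subsets
\[
S_n=I_n\times(0,1),\qquad Q_n=(n,n+1)\times(0,1),\qquad n\in\Z .
\]
We write $|\cdot|$ for length or area. In this section and the next, $V$ is a
non-negative measurable function on $S$, and
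\[
a_n=|S_n|\int_{S_n}V\,dy,\qquad b_n=\Bigl(\int_{Q_n}V^pdy\Bigr)^{1/p}.
\]
We assume that all $b_n$, and hence all $a_n$, are finite.

Cut each $S_n$ into two equal open rectangles, its \emph{halves}, by a segment
perpendicular to the longer side; a square is cut vertically. Do the same with
the halves, and so on. From now on, a \emph{rectangle} means one of the $S_n$
or of their descendants. Since $I_n$ has integer endpoints and $|I_n|$ is a
power of $2$, there are two types of rectangles $R$:
\begin{itemize}
\item \emph{long} ones, with $|R|>1$, whose sides are $|R|$ and $1$;
\item \emph{short} ones, with $|R|\le1$, which are the squares $Q_n$ and their
descendants, and whose sides have ratio $1$ or $2$.
\end{itemize}
Fix the following constants, which depend only on $p$:
\begin{equation}\label{const}
\theta=2^{-\frac{p-1}{2p}},\qquad K=\frac2{1-\theta},\qquad
\eps=\frac1{(K+5)^2}.
\end{equation}

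\begin{definition}
The \emph{weight} of a rectangle $R$ is
\begin{equation}\label{w}
w(R)=\begin{cases}
|R|\int_RV\,dy,&\text{if $R$ is long},\\[4pt]
\bigl(|R|^{p-1}\int_RV^pdy\bigr)^{1/p},&\text{if $R$ is short}.
\end{cases}
\end{equation}
We call $R$ \emph{heavy} if $w(R)>\eps$, and \emph{light} otherwise.
\end{definition}

\subsection{Heavy and light rectangles}

For $q>1$ set $C_q=2+(1-2^{1-q})^{-1}$, so that $C_2=4$.

\begin{lemma}\label{Lheavy}
The number of heavy rectangles is at most
\[
4\sum_{\{n:a_n>\eps\}}\sqrt{a_n/\eps}+C_p\sum_{\{n:b_n>\eps\}}b_n/\eps .
\]
\end{lemma}

\begin{proof}
For all $M>0$ and $q>1$ we have
\begin{equation}\label{geom}
\sum_{j\ge0}\min\bigl(2^j,\,2^{-j(q-1)}M^q\bigr)
\le\sum_{2^j\le M}2^j+M\sum_{2^j>M}\bigl(M/2^j\bigr)^{q-1}\le C_qM .
\end{equation}

After $j$ rounds of bisection, $S_n$ consists of $2^j$ rectangles. If they are
long, their weights add up to $2^{-j}a_n$. Hence at most
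$\min(2^j,2^{-j}a_n/\eps)$ of them are heavy, and none is heavy if
$a_n\le\eps$. By \eqref{geom} with $q=2$, the number of long heavy rectangles
in $S_n$ is at most $4\sqrt{a_n/\eps}$.

After $j$ rounds of bisection, $Q_n$ consists of $2^j$ rectangles, and the
$p$-th powers of their weights add up to $2^{-j(p-1)}b_n^p$. Hence at most
$\min(2^j,2^{-j(p-1)}(b_n/\eps)^p)$ of them are heavy, and none is heavy if
$b_n\le\eps$. By \eqref{geom} with $q=p$, the number of heavy rectangles in
$Q_n$ is at most $C_pb_n/\eps$. Summation over $n$ gives the claim.
\end{proof}

\begin{example}
Let $V$ be equal to a constant $\alpha$ on $S_n$, and let $L=|S_n|$. If
$\eps/L^2<\alpha\le\eps$, then the heavy rectangles in $S_n$ are those with
$|R|>\sqrt{\eps/\alpha}$, and their number is of order $L\sqrt\alpha$. If
$\alpha>\eps$, they are those with $|R|>\eps/\alpha$, and their number is of
order $L\alpha$. Thus the count follows the transition from the one-dimensional
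to the two-dimensional Weyl law.
\end{example}

\begin{lemma}\label{Llight}
For every $y\in S$,
\begin{equation}\label{light}
\sum_{R\ \mathrm{light}}\sqrt{w(R)}\,\mathbf 1_R(y)\le K\sqrt\eps .
\end{equation}
\end{lemma}

\begin{proof}
The rectangles containing $y$ form a chain in which each is a half of the
previous one, and the long ones come first. If $R'$ is a half of $R$ and both
have the same type, then $\sqrt{w(R')}\le\theta\sqrt{w(R)}$. Indeed, the area
in \eqref{w} is halved, the integral does not increase, and
$\frac12\le\theta^2=2^{-(p-1)/p}$. Hence the light rectangles of each of the
two types contribute at most $\sqrt\eps\,(1+\theta+\theta^2+\dots)$.
\end{proof}

\section{Negative eigenvalues in a strip}\label{SecStrip}

Let $\mathcal F(S)$ be the space of functions $u$ on $S$ that belong to
$W^{1,2}\bigl((-T,T)\times(0,1)\bigr)$ for all $T>0$ and have a finite
Dirichlet integral
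\[
D(u)=\int_S|\nabla u|^2dy .
\]

\subsection{Haar coefficients}

Denote by $u_R$ the mean of $u$ over $R$, and by $\bar u$ the step function
that is equal to $u_{S_n}$ on each $S_n$. If $R'$ is the left or lower half of
$R$ and $R''$ is the other half, put
\[
d_R(u)=\tfrac12(u_{R''}-u_{R'})=u_{R''}-u_R=u_R-u_{R'} .
\]

\begin{lemma}\label{Lcoef}
For every $u\in\mathcal F(S)$ and every rectangle $R$,
\begin{equation}\label{coef}
d_R(u)^2\int_RV\,dy\le w(R)\int_R|\nabla u|^2dy .
\end{equation}
\end{lemma}

\begin{proof}
Translating and, if necessary, interchanging the coordinates, we may write
$R=(0,l)\times(0,h)$, where $l\ge h$ and the cut is at $t=l/2$. Integration by
parts in $t$ gives
\[
d_R(u)=\frac1{lh}\int_R\min(t,l-t)\,\partial_tu\,dy,
\qquad\text{whence}\qquad
d_R(u)^2\le\frac l{4h}\int_R|\nabla u|^2dy .
\]
If $R$ is long, then $\frac lh\int_RV\,dy=w(R)$. If $R$ is short, then
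$\frac lh\le2$, and $\int_RV\,dy\le w(R)$ by the H\"older inequality. In both
cases \eqref{coef} follows.
\end{proof}

\begin{lemma}\label{Lkey}
If $u\in\mathcal F(S)$ and $d_R(u)=0$ for all heavy rectangles $R$, then
\[
\int_SV(u-\bar u)^2dy\le K^2\eps\,D(u).
\]
\end{lemma}

\begin{proof}
For almost every $y$, the rectangles containing $y$ form an infinite chain
$R_0\supset R_1\supset\dots$, and $u_{R_j}\to u(y)$ by the Lebesgue
differentiation theorem. Also, $u_{R_0}=\bar u(y)$ and
$|u_{R_{j+1}}-u_{R_j}|=|d_{R_j}(u)|$. Therefore
\[
|u-\bar u|\le\sum_R|d_R(u)|\,\mathbf 1_R\quad\text{a.e.}
\]
The heavy rectangles contribute nothing to this sum. Those of weight $0$ are
null sets of the measure $V\,dy$ and can be dropped as well. So let all sums
run over the rectangles with $0<w(R)\le\eps$. By the Cauchy--Schwarz inequality
and \eqref{light}, we have, almost everywhere with respect to $V\,dy$,
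\[
(u-\bar u)^2\le K\sqrt\eps\,\sum_R\frac{d_R(u)^2}{\sqrt{w(R)}}\,\mathbf 1_R .
\]
Integrating against $V\,dy$, and using \eqref{coef} and then \eqref{light} once
more, we obtain
\[
\int_SV(u-\bar u)^2dy\le K\sqrt\eps\,\sum_R\sqrt{w(R)}\int_R|\nabla u|^2dy
\le K^2\eps\,D(u).\qedhere
\]
\end{proof}

\subsection{The estimate in a strip}

\begin{theorem}\label{Tstrip}
Let $\mathcal V$ be a subspace of $\mathcal F(S)$ such that
$D(u)\le\int_SVu^2dy$ for all $u\in\mathcal V$. Then
\begin{equation}\label{strip}
\dim\mathcal V\le1+5\sum_{\{n:a_n>\eps\}}\sqrt{a_n/\eps}
+C_p\sum_{\{n:b_n>\eps\}}b_n/\eps .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the right hand side is finite. For $u\in\mathcal F(S)$, the
function $f(t)=\int_0^1u(t,s)\,ds$ has a locally absolutely continuous
representative, and $\int_\R(f')^2dt\le D(u)$. Consider the following linear
conditions on $u$:
\begin{itemize}
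\item[$(a)$] $f(0)=0$;
\item[$(b)$] $u_{S_n}=0$ for every $n$ with $a_n>\eps$;
\item[$(c)$] $d_R(u)=0$ for every heavy rectangle $R$.
\end{itemize}
By Lemma~\ref{Lheavy}, and since $1<\sqrt{a_n/\eps}$ for each $n$ in $(b)$,
their number does not exceed the right hand side of \eqref{strip}. Hence it
suffices to show that any $u\in\mathcal V$ satisfying $(a)$--$(c)$ is zero.

By $(a)$ we have $f(t)/t=\int_0^1f'(\lambda t)\,d\lambda$. As
$\int_0^1\lambda^{-1/2}d\lambda=2$, the Minkowski inequality yields Hardy's
inequality
\[
\int_\R\frac{f^2}{t^2}\,dt\le4\int_\R(f')^2dt\le4D(u).
\]
By $(b)$ we have $a_nu_{S_n}^2\le\eps u_{S_n}^2$ for all $n$. Since $u_{S_n}$
is the mean of $f$ over $I_n$, and $|t|\le2|I_n|$ on $I_n$, it follows that
\[
\int_SV\bar u^2dy=\sum_n\frac{a_nu_{S_n}^2}{|I_n|}
\le\sum_n\frac\eps{|I_n|^2}\int_{I_n}f^2dt
\le4\eps\int_\R\frac{f^2}{t^2}\,dt\le16\eps\,D(u).
\]
By $(c)$ we can apply Lemma~\ref{Lkey}, and the triangle inequality in
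$L^2(S,V\,dy)$ gives
\[
D(u)\le\int_SVu^2dy\le(K+4)^2\eps\,D(u).
\]
Since $(K+4)^2\eps<1$ by \eqref{const}, we conclude that $D(u)=0$. Thus $u$ is
constant, and $u=0$ by $(a)$.
\end{proof}

\section{Negative eigenvalues in \texorpdfstring{$\R^2$}{the plane}}\label{SecPlane}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We may assume that all $B_n$ are finite. Identify $\R^2$ with $\mathbb C$ and
put $x=\Phi(y)=e^{t+2\pi is}$. The mapping $\Phi$ is a local diffeomorphism on
the whole $(t,s)$-plane and is injective on $S$. Up to null sets, it maps $S$,
$S_n$, $Q_n$ onto $\R^2$, $U_n$, $W_n$, respectively. Moreover,
$dx=2\pi|x|^2dy$, and the differential of $\Phi$ has norm $2\pi|x|$. For
$u\in\mathcal F_V$ set
\[
\widetilde u(y)=u(x),\qquad\widetilde V(y)=4\pi^2|x|^2V(x).
\]
Then $\widetilde u\in W^{1,2}_{loc}(\R^2)$ and
\[
D(\widetilde u)\le2\pi\int_{\R^2}|\nabla u|^2dx,\qquad
\int_S\widetilde V\widetilde u^2dy=2\pi\int_{\R^2}Vu^2dx .
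\]
Hence $u\mapsto\widetilde u|_S$ maps any subspace of $\mathcal F_V$ on which
$\mathcal E_V\le0$ isomorphically onto a subspace of $\mathcal F(S)$ that
satisfies the hypothesis of Theorem~\ref{Tstrip} for $\widetilde V$.

By \eqref{In} we have $|I_n|\le2(1+|t|)$ on $I_n$. Therefore the quantities
$a_n$, $b_n$ associated with $\widetilde V$ satisfy
\[
a_n=2\pi|I_n|\int_{U_n}V\,dx\le4\pi A_n,\qquad b_n=(2\pi)^{2-1/p}B_n .
\]
With $c=\eps/(4\pi^2)$ this gives $a_n/\eps\le A_n/c$ and $b_n/\eps\le B_n/c$.
Substituting into \eqref{strip}, we arrive at
\[
\Neg(V,\R^2)\le1+5\sum_{\{n:A_n>c\}}\sqrt{A_n/c}
+C_p\sum_{\{n:B_n>c\}}B_n/c ,
\]
which proves \eqref{main} with $C=\max(5/\sqrt c,\,C_p/c)$.
\end{proof}

\end{document}
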